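\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
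\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\el}{\mathsf{e}}
\newcommand{\ma}{\mathsf{b}}

\title[The supersymmetric Cauchy problem in ten and eleven dimensions]{The supersymmetric Cauchy problem in ten and eleven dimensions and the rigidity of closed universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Cauchy problem for the supersymmetry conditions of eleven-dimensional, type IIA (with or without Romans mass), type IIB and heterotic supergravity. The fluxes are arbitrary and the Dirac current may change causal type. Every supersymmetric initial datum has an explicit development, which solves the equations of motion exactly when the Gauss constraints and one scalar constraint hold. A globally hyperbolic solution is supersymmetric exactly when its initial datum is. We then classify the supersymmetric solutions with a compact Cauchy hypersurface, assuming in the heterotic case that the gauge pairing is positive. All their fluxes vanish, and they are open subsets of the product of a line with a compact Riemannian manifold carrying a parallel spinor. For noncompact Cauchy hypersurfaces we obtain a maximum principle for the norm of the Dirac current. Both results come from a construction of complete timelike lines that needs neither geodesic completeness nor a timelike Killing vector field.
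\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Main results and goals}

A bosonic solution of a supergravity theory is supersymmetric if it carries a Killing spinor. One would like to recognize this property from the initial data on a single hypersurface, and to know which data have it. Shahbazi \cite{Sh} recently did so for Neveu--Schwarz supergravity in four dimensions, and proved that its spatially compact supersymmetric solutions are flat and flux-less. He presents that work as a step toward the supersymmetric Cauchy problem of the heterotic and type II theories in ten dimensions. In this article we solve that problem, together with its counterpart in eleven dimensions, and we determine all the spatially compact supersymmetric solutions.

Throughout, \emph{the theory} means any one of eleven-dimensional, type IIA, type IIB or heterotic supergravity. Type IIA includes the Romans mass. We work at the two-derivative level, with smooth fields, without localized sources and with a real-valued dilaton. A \emph{configuration} is a collection of bosonic fields satisfying the Bianchi identities, and a \emph{solution} also satisfies the equations of motion.

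A \emph{supersymmetric initial datum} on a connected manifold $\Sigma$ consists of a metric $h$, a second fundamental form $k$, the values of the remaining fields along $\Sigma$, and a nonzero spinor. The spinor is required to satisfy the algebraic Killing spinor equations, and the gravitino equation in the directions tangent to $\Sigma$. Its Dirac current $K=Nn+Z$ is causal, where $n$ is the future unit normal and $Z$ is tangent to $\Sigma$.

\begin{thm}
\label{thm:A}
The following statements hold in each of the four theories.
\begin{enumerate}
\item Every supersymmetric initial datum on $\Sigma$ is induced by an explicit time-independent supersymmetric configuration on $\R\times\Sigma$, its Killing development. Every supersymmetric configuration that induces the datum on a Cauchy hypersurface is an open subset of the Killing development.
\item The Killing development is a solution if and only if the Gauss constraints hold on $\Sigma$ and the Hamiltonian constraint holds on the interior of the set where $K$ is null.
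\item On any globally hyperbolic solution, every spinor that makes the data on a Cauchy hypersurface supersymmetric extends to a unique Killing spinor.
\end{enumerate}
\end{thm}

Theorem \ref{thm:A} allows the heterotic gauge algebra to carry an invariant pairing of any signature. For the next two theorems the pairing must be positive definite.

\begin{thm}
\label{thm:B}
In each of the four theories, a supersymmetric solution with a compact Cauchy hypersurface $\Sigma$ has vanishing fluxes and constant dilaton. It is an open subset of a product:
\begin{equation*}
(\R\times\Sigma,\,-\dd\tau\otimes\dd\tau+h_0)\, ,
\end{equation*}
where $h_0$ is a Riemannian metric with a nonzero parallel spinor. In particular, a closed spin manifold of the appropriate dimension is a Cauchy hypersurface of a supersymmetric solution if and only if it admits such a metric.
\end{thm}

Thus the only supersymmetric closed universes are the static ones built, up to finite covers, from flat tori and manifolds with holonomy $\mathrm{SU}(m)$, $\mathrm{Sp}(m)$, $\mathrm{G}_2$ or $\mathrm{Spin}(7)$. No ansatz is made on the fields, and a single supersymmetry is enough. The proof also excludes nontrivial stationary or time-periodic closed universes without supersymmetry, see Corollary \ref{cor:periodic}. It has the following noncompact version, in which $w=1$ in eleven dimensions and $w=e^{-2\phi/11}$ in ten, $\phi$ being the dilaton.

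\begin{thm}
\label{thm:C}
Let $\Sigma$ be noncompact. Suppose that the Killing development of a supersymmetric datum on $\Sigma$ is a solution and has $\Sigma$ as a Cauchy hypersurface. The second condition holds whenever $N^{-2}h$ is complete. Then:
\begin{equation*}
\sup_{\Sigma}\big(-w^2 g(K,K)\big)\leq\limsup_{x\to\infty}\,(wN)^2\, .
\end{equation*}
\end{thm}

For example, if $K$ is timelike somewhere, the ends of $\Sigma$ cannot all be throats along which $wN$ tends to zero.

Two difficulties are absent from \cite{Sh}. First, the gravitino connection is no longer induced by a metric connection. The Dirac current can be timelike in one region and null in another, so the stabilizer of the spinor jumps and there is no fixed reduction of the structure group. We therefore work with the spinor itself. The normal component of the gravitino equation follows from a cubic algebraic identity, Lemma \ref{lemma:cubic}, which holds for every causal type.

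The second difficulty concerns rigidity. The proof in \cite{Sh} uses a foliation of $\Sigma$ by flat surfaces, which has no analogue here. We use the Lorentzian splitting theorem instead. It requires a complete timelike line, whereas limits of long maximizing geodesics may be null or incomplete. We prevent both failures by choosing the base points of these geodesics with the Hardy--Littlewood maximal inequality. The splitting theorem also requires the timelike convergence condition, which the Romans mass violates. We restore it by adding three flat dimensions and passing to the Einstein frame in dimension thirteen.

\subsection*{Relation to prior work}

The Cauchy problem for Levi-Civita parallel null spinors was solved by Baum, Leistner and Lischewski \cite{BLL} in the analytic category and by Lischewski \cite{Li} in the smooth one. Ammann, Kr\"oncke and M\"uller \cite{AKM} constructed solutions of its constraints. Killing developments were introduced by Beig and Chru\'sciel \cite{BC}, and Hirsch and Zhang \cite{HZ} use them for supercovariantly constant spinors in four-dimensional Einstein--Maxwell theory. The plan of Theorem \ref{thm:A}, including the time-independent development and its universal property, follows the four-dimensional results of \cite{Sh}. The proof of its third item uses the familiar fact that a supersymmetry variation solves the linearized fermionic equations.

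The local geometry of supersymmetric solutions has been studied extensively, see the review \cite{GGP}. From that literature we take the bilinear and integrability identities of \cite{GP,To,CSW,LMT,GMW,CMTW}, which we state in Subsection \ref{sec:quoted}, and the eleven-dimensional case of Lemma \ref{lemma:cubic} \cite{FMP,FS}. Invariance of a Killing spinor under its Dirac current is also known in ten dimensions \cite{FHM}. We include a proof of the pointwise form that we need.

The classical no-go theorems for flux compactifications \cite{DSH,MN} concern warped products with a maximally symmetric factor. Their Minkowski case is contained in Corollary \ref{cor:periodic}. Splitting of spatially compact spacetimes with a complete and everywhere timelike Killing vector field is known under the timelike convergence condition, see \cite{CFH,Ga19}. The recent splitting criteria of Minguzzi \cite{Mi} and Takahashi \cite{Ta} assume timelike geodesic completeness. Neither hypothesis is available to us. The work closest to Proposition \ref{prop:line} is the Lorentzian Aubry--Mather theory of Suhr \cite{Su}, which constructs maximizers in abelian covers of compact vicious spacetimes by means of invariant measures.

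\medskip
We use the signature $(-+\cdots+)$ and the Clifford relation $v\cdot v=g(v,v)$, and we identify vectors with one-forms. Repeated indices refer to an orthonormal frame $e_a$ with dual frame $e^a$. A $p$-form $\alpha$ acts on spinors as $\frac{1}{p!}\alpha_{a_1\ldots a_p}e^{a_1}\cdots e^{a_p}$. We set $|\alpha|^2=\frac{1}{p!}\alpha_{a_1\ldots a_p}\alpha^{a_1\ldots a_p}$ and $(\alpha\circ\alpha)(X,Y)=g(\iota_X\alpha,\iota_Y\alpha)$. Manifolds are connected and without boundary, and Cauchy hypersurfaces are smooth and spacelike.

\section{Killing spinors in ten and eleven dimensions}
\label{sec:theories}

This section puts the four theories in a common notation and collects the local identities on which the rest of the article depends.

\subsection{The four theories}

Let $(M,g)$ be an oriented and time-oriented Lorentzian spin manifold of dimension ten or eleven. Its bundle $\bS$ of irreducible real Clifford modules has rank $32$. It carries a parallel skew-symmetric pairing such that, for every $p$-form $\alpha$:
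\begin{equation}
\label{eq:adjoint}
\langle\alpha\cdot a,b\rangle=\langle a,\alpha^{\dagger}\cdot b\rangle\, ,\qquad \alpha^{\dagger}:=(-1)^{p(p+1)/2}\alpha\, .
\end{equation}
In particular $\langle a,\alpha\cdot a\rangle=0$ if $p=3$, and the formula $g(\kappa(a,b),X)=\langle a,X\cdot b\rangle$ defines a symmetric map $\kappa$. We fix the sign of the pairing so that $\kappa(a,a)$ is a nonzero future-directed causal vector for $a\neq0$. In ten dimensions $\bS=\bS^+\oplus\bS^-$, and every chiral spinor satisfies \cite[Equation (2.12)]{To}:
\begin{equation}
\label{eq:fierz}
\kappa(a,a)\cdot a=0\, .
\end{equation}
We denote by $S$ the bundle of supersymmetry parameters. Any object that does not belong to the theory under consideration is understood to be zero.

\medskip
\noindent\emph{Eleven dimensions.} The fields are $g$ and a four-form $G$, and $S=\bS$, with the orientation conventions of \cite{GP}. The Bianchi identity is $\dd G=0$. The equations of motion are the vanishing of:
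\begin{equation*}
\cE:=\Ric^g-\tfrac12G\circ G+\tfrac16|G|^2g\, ,\qquad \cM:=\dd\ast G+\tfrac12G\wedge G\, .
\end{equation*}

\noindent\emph{Ten dimensions.} The fields are the string-frame metric $g$, a function $\phi$, a three-form $H$, and one of the following.
\begin{itemize}
\item In type II there is a polyform $F=\sum_{p=0}^{10}F_p$, even in IIA and odd in IIB. It is fixed by left Clifford multiplication by the volume element, which acts as the identity on $\bS^+$. Hence $F_{10-p}=\pm\ast F_p$. The Romans mass is $F_0$. Sections of $S$ are pairs $\ve=(\ve_1,\ve_2)$ with $\ve_1$ in $\bS^+$, and with $\ve_2$ in $\bS^-$ for IIA and in $\bS^+$ for IIB. Clifford multiplication acts on each component, and the pairing is the sum of the two pairings.
\item In the heterotic theory $F=0$ and $\ve_2=0$. There is a connection $A$, with curvature $\cF$, on a principal bundle whose Lie algebra has a nondegenerate invariant symmetric pairing $\frc$. Expressions quadratic in $\cF$ are contracted with $\frc$.
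\end{itemize}
With $\dd_H:=\dd-H\wedge$, the Bianchi identities are:
\begin{equation*}
\dd H+\frc(\cF\wedge\cF)=0\, ,\qquad(\dd_HF)_q=0\quad\text{for } q\leq6\, .
\end{equation*}
The equations of motion are the vanishing of $\cM:=\sum_{q\geq7}(\dd_HF)_q$ and of the following tensors \cite{CSW,GMW}:
\begin{align*}
\cE&:=\Ric^g+2\nabla\dd\phi-\tfrac12H\circ H-\cF\circ\cF-\tfrac14e^{2\phi}\textstyle\sum_pF_p\circ F_p\, ,\\
\cS&:=s^g+4\Box\phi-4|\dd\phi|^2-\tfrac12|H|^2-|\cF|^2\, ,\\
\cB_{bc}&:=e^{2\phi}\nabla^a(e^{-2\phi}H_{abc})-\tfrac12e^{2\phi}\textstyle\sum_pg(e_b\wedge e_c\wedge F_{p-2},F_p)\, ,\\
\cY_c&:=e^{2\phi}\nabla^a(e^{-2\phi}\cF_{ac})+\tfrac12\cF^{ab}H_{abc}\, .
\end{align*}
Here $s^g$ is the scalar curvature and $\Box=\nabla^a\nabla_a$. We call $G$, $H$, $F$ and $\cF$ the \emph{fluxes}.

\subsection{Killing spinors and their Dirac currents}

The gravitino connection on $S$ is $\cD_X=\nabla_X+\beta_X$. In eleven dimensions:
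\begin{equation*}
\beta_X\ve=\tfrac1{12}(X\wedge G)\cdot\ve-\tfrac16\iota_XG\cdot\ve\, .
\end{equation*}
In ten dimensions we set $P:=\frac1{16}e^{\phi}F$. Then $\beta$, the dilatino variation $\lambda(\ve)=(\lambda_1,\lambda_2)$ and the gaugino variation $\chi(\ve)$ are given by:
\begin{gather*}
\beta_X\ve=\big(-\tfrac14\iota_XH\cdot\ve_1+P\cdot X\cdot\ve_2\, ,\ \tfrac14\iota_XH\cdot\ve_2+P^{\dagger}\cdot X\cdot\ve_1\big)\, ,\qquad\chi(\ve)=\cF\cdot\ve_1\, ,\\
\lambda_1=(\dd\phi-\tfrac12H)\cdot\ve_1+e^a\cdot P\cdot e_a\cdot\ve_2\, ,\qquad
\lambda_2=(\dd\phi+\tfrac12H)\cdot\ve_2+e^a\cdot P^{\dagger}\cdot e_a\cdot\ve_1\, .
\end{gather*}

\begin{definition}
A \emph{Killing spinor} is a section $\ve$ of $S$ with $\cD\ve=0$, $\lambda(\ve)=0$ and $\chi(\ve)=0$. A configuration is \emph{supersymmetric} if it is equipped with a nonzero Killing spinor.
\end{definition}

The \emph{Dirac current} of a section $\ve$ of $S$ is $K:=\kappa(\ve,\ve)$. In ten dimensions $K=K_1+K_2$ with $K_i:=\kappa(\ve_i,\ve_i)$, and we also set $\widetilde K:=K_1-K_2$. Define:
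\begin{equation*}
\omega(X,Y):=-2\langle\ve,Y\cdot\beta_X\ve\rangle\, .
\end{equation*}
Differentiating the definition of $K$ gives, for every section $\ve$:
\begin{equation}
\label{eq:nablaK}
g(\nabla_XK,Y)=\omega(X,Y)+2\langle\ve,Y\cdot\cD_X\ve\rangle\, .
\end{equation}
The next lemma is purely algebraic. In it, $\dd\phi$ and $\cF$ may be replaced by arbitrary tensors of the same type at a point.

\begin{lemma}
\label{lemma:cubic}
The tensor $\omega$ is skew-symmetric. If $\lambda(\ve)=0$ and $\chi(\ve)=0$, then:
\begin{equation*}
\beta_K\ve=\tfrac12\omega\cdot\ve\, ,\qquad\dd\phi(K)=0\, ,\qquad\iota_K\cF=0\, .
\end{equation*}
\end{lemma}

\begin{proof}
In eleven dimensions, skew-symmetry of $\omega$ and the first identity are the two Spencer cocycle conditions for $\beta$. They hold for every four-form and every spinor by \cite[Proposition 7]{FS}, see also \cite{FMP}.

In ten dimensions, set $T(X,Y):=\langle\ve_1,Y\cdot P\cdot X\cdot\ve_2\rangle$. By \eqref{eq:adjoint} we have $\langle\ve_2,Y\cdot P^{\dagger}\cdot X\cdot\ve_1\rangle=-T(Y,X)$, and $\langle\ve_i,Y\cdot\alpha\cdot\ve_i\rangle=\alpha(Y,K_i)$ for every two-form $\alpha$. Therefore:
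\begin{gather*}
\omega(X,Y)=\tfrac12H(X,Y,\widetilde K)-2T(X,Y)+2T(Y,X)\, ,\\
\langle\ve_1,\lambda_1\rangle+\langle\ve_2,\lambda_2\rangle=\dd\phi(K)\, ,\qquad\langle\ve_1,Y\cdot\chi(\ve)\rangle=\cF(Y,K)\, .
\end{gather*}
This proves every assertion except the first identity. Since $K_2\cdot\ve_2=0$ by \eqref{eq:fierz}, the first component of $\beta_K\ve-\frac12\omega\cdot\ve$ is:
\begin{equation}
\label{eq:component}
-\tfrac12\iota_{K_1}H\cdot\ve_1+P\cdot K_1\cdot\ve_2+T_{ab}\,e^a\cdot e^b\cdot\ve_1-T_a{}^a\,\ve_1\, .
\end{equation}
Put $\eta_a:=P\cdot e_a\cdot\ve_2\in\bS^+$ and $\zeta:=e^a\cdot\eta_a$, so that $T_{ab}e^b=\kappa(\ve_1,\eta_a)$ and $T_a{}^a=\langle\ve_1,\zeta\rangle$. Polarizing \eqref{eq:fierz} gives $2\kappa(\ve_1,\eta_a)\cdot\ve_1=-K_1\cdot\eta_a$, and hence:
\begin{equation*}
T_{ab}\,e^a\cdot e^b\cdot\ve_1=-\tfrac12e^a\cdot K_1\cdot\eta_a=-P\cdot K_1\cdot\ve_2+\tfrac12K_1\cdot\zeta\, .
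\end{equation*}
Moreover, $K_1\cdot\ve_1=0$ implies $K_1\cdot H\cdot\ve_1=2\iota_{K_1}H\cdot\ve_1$ and $K_1\cdot\dd\phi\cdot\ve_1=2\dd\phi(K_1)\ve_1$. Thus \eqref{eq:component} equals:
\begin{equation*}
-\tfrac14K_1\cdot H\cdot\ve_1+\tfrac12K_1\cdot\zeta-\langle\ve_1,\zeta\rangle\ve_1=\tfrac12K_1\cdot\lambda_1-\langle\ve_1,\lambda_1\rangle\ve_1=0\, .
\end{equation*}
The second component is obtained by exchanging $\ve_1$ with $\ve_2$, $H$ with $-H$, and $P$ with $P^{\dagger}$.
\end{proof}

\begin{lemma}
\label{lemma:annihilator}
If $\ve\neq0$ and $v\cdot\ve=0$ for a vector $v\neq0$, then $K$ is null and $v$ is a multiple of $K$.
\end{lemma}

\begin{proof}
We have $g(v,v)\ve=v\cdot v\cdot\ve=0$ and $g(v,K)=\langle\ve,v\cdot\ve\rangle=0$. A null vector orthogonal to a nonzero causal vector is proportional to it.
\end{proof}

\subsection{Differential identities}
\label{sec:quoted}

We will use the following three known results.

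\medskip
\noindent\textbf{(I) Bilinear identities} (\cite[Section 2.2]{GP}, \cite[Equations (3.1a) and (3.1b)]{To}). Let $\ve$ be a Killing spinor. No Bianchi identity or equation of motion is assumed. In eleven dimensions there are forms $\Omega_2$ and $\Omega_5$ with $\dd\Omega_2=\iota_KG$ and $\dd\Omega_5=\iota_K\ast G-\Omega_2\wedge G$. In ten dimensions $\dd\widetilde K=\iota_KH$, and $(\iota_K+\widetilde K\wedge)F$ lies in the image of $\dd_H$.

\medskip
\noindent\textbf{(II) Integrability conditions} (\cite[Section 2.3]{GP}, \cite[Section 2.5]{LMT}, \cite{GMW}). Let $\ve$ be a Killing spinor of a configuration with $\cM=0$, and let $X$ be any vector. In eleven dimensions $\cE(X,-)\cdot\ve=0$. In ten dimensions $\cS=0$ if $\ve\neq0$, and:
\begin{equation*}
(\cE+\tfrac12\cB)(X,-)\cdot\ve_1=0\, ,\qquad(\cE-\tfrac12\cB)(X,-)\cdot\ve_2=0\, ,\qquad\cY\cdot\ve_1=0\, .
\end{equation*}

\noindent\textbf{(III) Local supersymmetry of the fermionic equations} (\cite{GP}, \cite[Section 2.1]{CSW}, \cite{CMTW}). On a solution, let $\ve$ be an arbitrary section of $S$. Set $\psi_a:=\cD_a\ve$, $\chi:=\chi(\ve)$ and $\rho:=e^a\cdot\psi_a-\lambda(\ve)$. Then $(\psi,\rho,\chi)$ solves the linearized gravitino and gaugino equations, which have the form:
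\begin{equation}
\label{eq:fermions}
e^b\cdot\nabla_b\psi_a-\nabla_a\rho=Q_a(\psi,\rho,\chi)\, ,\qquad e^b\cdot\nabla_b\chi=Q'(\psi,\rho,\chi)\, ,
\end{equation}
where $Q$ and $Q'$ are linear bundle maps determined by the solution. In eleven dimensions this is the vanishing of the Clifford trace $e^b\cdot[\cD_b,\cD_a]$ of the curvature of $\cD$.

\medskip
In the heterotic theory these identities use only the invariance of $\frc$, and not its signature. We record a consequence of (I).

\begin{lemma}
\label{lemma:transport}
Let $\ve$ be a Killing spinor for fields that need not satisfy the Bianchi identities. Then:
\begin{equation}
\label{eq:transport1}
\cL_KG=\iota_K\dd G\, ,\qquad\cL_KH=\iota_K\big(\dd H+\frc(\cF\wedge\cF)\big)\, .
\end{equation}
If moreover $\dd G=0$ in eleven dimensions, or $\dd H=0$ in type II, then respectively:
\begin{equation}
\label{eq:transport2}
\cL_K\ast G=\iota_K\cM\, ,\qquad\cL_KF_{q-1}=\iota_K(\dd_HF)_q+\widetilde K\wedge(\dd_HF)_{q-2}\, .
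\end{equation}
\end{lemma}

\begin{proof}
The forms $\iota_KG$ and $\iota_KH$ are exact and $\iota_K\cF=0$, so \eqref{eq:transport1} is Cartan's formula. If $\dd G=0$, then $\dd\iota_K\ast G=\iota_KG\wedge G=\frac12\iota_K(G\wedge G)$, which gives the first identity in \eqref{eq:transport2}. The anticommutator of $\dd_H$ and $\iota_K+\widetilde K\wedge$ is $\cL_K+(\dd\widetilde K-\iota_KH)\wedge=\cL_K$. Applying it to $F$ and using $\dd_H^2=0$ gives the second.
\end{proof}

\section{The supersymmetric Cauchy problem}
\label{sec:Cauchy}

In this section we prove Theorem \ref{thm:A}. Its three items are Theorems \ref{thm:development}, \ref{thm:compatibility} and \ref{thm:characterization}.

\subsection{Initial data and constraints}

Let $(\Sigma,h)$ be a Riemannian spin manifold of dimension nine or ten, and let $k$ be a symmetric two-tensor on $\Sigma$. The bundle $V:=\R n\oplus T\Sigma$ has a Lorentzian metric, for which $n$ is a unit timelike vector orthogonal to $T\Sigma$, and a metric connection:
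\begin{equation}
\label{eq:Gauss}
\nabla_XY=\nabla^h_XY+k(X,Y)n\, ,\qquad\nabla_Xn=k(X,-)\, ,\qquad X,Y\in\mathfrak X(\Sigma)\, .
\end{equation}
We denote again by $S$ the bundle of supersymmetry parameters associated with $V$. For a form $\alpha$ on $V$ we write:
\begin{equation*}
\el(\alpha):=|\iota_n\alpha|^2\, ,\qquad\ma(\alpha):=|\alpha|^2+\el(\alpha)\, ,\qquad\Vert\alpha\Vert^2:=\el(\alpha)+\ma(\alpha)\, .
\end{equation*}
Thus $\el(\alpha)$ and $\ma(\alpha)$ are the squared norms of the electric and magnetic parts of $\alpha$.

\begin{definition}
An \emph{initial datum} consists of $(h,k)$ and of the following objects, as appropriate to the theory:
\begin{itemize}
\item sections $G$, $H$, $F$ of $\wedge V^{\ast}$, with $F$ self-dual as in Section \ref{sec:theories};
\item a function $\phi$ on $\Sigma$, and a section $\phi'$ of $V^{\ast}$ that restricts to $\dd\phi$ on $T\Sigma$;
\item a connection $A$ on a principal bundle over $\Sigma$, and an extension $\cF$ of its curvature to $\wedge^2V$.
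\end{itemize}
The restrictions of the fluxes to $T\Sigma$ are required to satisfy the Bianchi identities on $\Sigma$. The datum is \emph{supersymmetric} if it is equipped with a nonzero section $\ve$ of $S$ such that:
\begin{equation}
\label{eq:spatialKSE}
\cD_X\ve=0\quad\text{for all }X\in T\Sigma\, ,\qquad\lambda(\ve)=0\, ,\qquad\chi(\ve)=0\, ,
\end{equation}
where $\phi'$ replaces $\dd\phi$ in $\lambda$.
\end{definition}

A configuration induces an initial datum on each spacelike hypersurface, with $V=TM|_{\Sigma}$. Some components of the equations of motion contain no normal derivatives of the datum. The \emph{Gauss constraints} are:
\begin{equation}
\label{eq:Gaussconstraints}
\cM|_{T\Sigma}=0\, ,\qquad\iota_n\cB=0\, ,\qquad\cY(n)=0\, .
\end{equation}
The \emph{Hamiltonian constraint} is the vanishing of:
\begin{equation*}
\cH:=s^h+(\Tr_hk-2\phi'(n))^2-|k|_h^2+4\Tr_h\nabla^h\dd\phi-4|\dd\phi|_h^2-\tfrac12\Vert G\Vert^2-\tfrac12\Vert H\Vert^2-\Vert\cF\Vert^2-\tfrac14e^{2\phi}\Vert F\Vert^2\, .
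\end{equation*}
By the Gauss equation, $\cH$ equals $2\cE(n,n)+\Tr_g\cE$ in eleven dimensions and $2\cE(n,n)+\cS$ in ten.

\subsection{The Killing development}

Fix a supersymmetric initial datum. The spinor $\ve$ is parallel for a connection over $\Sigma$, so it vanishes nowhere. Hence $K=Nn+Z$ with $N>0$ and $|Z|_h\leq N$. Let $\pi\colon\R\times\Sigma\to\Sigma$ be the projection and let $t$ be the coordinate on $\R$. Consider the bundle isomorphism:
\begin{equation*}
T(\R\times\Sigma)\longrightarrow\pi^{\ast}V\, ,\qquad\partial_t\mapsto K\, ,\qquad X\mapsto X\quad\text{for }X\in T\Sigma\, .
\end{equation*}

\begin{definition}
The \emph{Killing development} of the datum is $\R\times\Sigma$, equipped with $\pi^{\ast}\phi$, $\pi^{\ast}A$, and the metric, orientations, spin structure, forms $G$, $H$, $F$ and spinor $\ve$ pulled back from $V$ through this isomorphism.
\end{definition}

Explicitly, its metric is:
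\begin{equation*}
g=(|Z|_h^2-N^2)\,\dd t\otimes\dd t+Z\otimes\dd t+\dd t\otimes Z+h\, .
\end{equation*}
All its fields are invariant under translations in $t$, the Dirac current of $\ve$ is $K=\partial_t$, and $|\dd t|^2=-N^{-2}$. We identify $\Sigma$ with $\{0\}\times\Sigma$.

\begin{thm}
\label{thm:development}
Let a supersymmetric initial datum on $\Sigma$ be given.
\begin{enumerate}
\item Its Killing development is a supersymmetric configuration that induces the datum on $\Sigma$.
\item Every supersymmetric configuration that induces the datum on a Cauchy hypersurface embeds as an open subset of the domain of dependence $D(\Sigma)\subset\R\times\Sigma$. The embedding fixes $\Sigma$ and preserves all fields and the spinor. Hence $D(\Sigma)$ is the maximal globally hyperbolic supersymmetric development.
\item If $N^{-2}h$ is complete, then $D(\Sigma)=\R\times\Sigma$.
\end{enumerate}
\end{thm}

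\begin{proof}
We will use the standard formula for the Lie derivative of a spinor along a Killing vector field $K$, in which $\nabla K$ denotes the two-form $(X,Y)\mapsto g(\nabla_XK,Y)$:
\begin{equation}
\label{eq:Kosmann}
\cL_K\ve=\nabla_K\ve+\tfrac12(\nabla K)\cdot\ve\, .
\end{equation}
It is the derivative of the components of $\ve$ in an orthonormal frame invariant under $K$.

\medskip
\noindent\emph{Step 1: the induced datum.} Equation \eqref{eq:nablaK} holds for the connection \eqref{eq:Gauss} and $X\in T\Sigma$. Since $\omega$ is skew and $\cD_X\ve=0$, its symmetric part on $T\Sigma$ reads $2Nk+\cL_Zh=0$. Since $\partial_t$ is Killing for $g$, the second fundamental form of $\Sigma$ in the Killing development satisfies the same equation, so it equals $k$. By Lemma \ref{lemma:cubic} we have $\phi'(K)=0$ and $\iota_K\cF=0$. Hence $\phi'$ and $\cF$ are the differential of $\pi^{\ast}\phi$ and the curvature of $\pi^{\ast}A$. Thus the Killing development induces the given datum, and by invariance \eqref{eq:spatialKSE} holds on every slice.

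\medskip
\noindent\emph{Step 2: the gravitino equation.} By Step 1 we have $\cD\ve=\dd t\otimes\xi$ with $\xi:=\cD_K\ve$. Equation \eqref{eq:nablaK} becomes:
\begin{equation*}
\nabla K=\omega+2\,\dd t\otimes\kappa(\ve,\xi)\, .
\end{equation*}
Both $\nabla K$ and $\omega$ are skew, and a skew tensor of rank at most one is zero. Therefore $\nabla K=\omega$. Since $\ve$ is invariant by construction, Equation \eqref{eq:Kosmann} and Lemma \ref{lemma:cubic} give:
\begin{equation*}
0=\cL_K\ve=\xi-\beta_K\ve+\tfrac12\omega\cdot\ve=\xi\, .
\end{equation*}
Hence $\ve$ is a Killing spinor.

\medskip
\noindent\emph{Step 3: the Bianchi identities.} An invariant form on $\R\times\Sigma$ vanishes if it is annihilated by $\iota_K$ and restricts to zero on $T\Sigma$. By \eqref{eq:transport1}, this applies to $\dd G$ and to $\dd H+\frc(\cF\wedge\cF)$. In type II, Equation \eqref{eq:transport2} then gives:
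\begin{equation}
\label{eq:induction}
\iota_K(\dd_HF)_q=-\widetilde K\wedge(\dd_HF)_{q-2}\, .
\end{equation}
Induction on $q$ shows that $(\dd_HF)_q=0$ for $q\leq6$. This proves the first item.

\medskip
\noindent\emph{Step 4: uniqueness.} Let $M$ be a configuration as in the second item. By \eqref{eq:nablaK} we have $\nabla K=\omega$, so $K$ is Killing. Lemma \ref{lemma:cubic} and Equation \eqref{eq:Kosmann} give $\cL_K\ve=0$, $K(\phi)=0$ and $\iota_K\cF=0$. The last identity says that the horizontal lift of $K$ preserves $A$. Lemma \ref{lemma:transport} and the Bianchi identities show that $K$ preserves $G$, $H$ and $F_p$ for $p\leq5$. By self-duality it preserves $F$.

The vector field $K$ is causal and has no zeros, so its maximal integral curves are inextendible causal curves. Each of them meets $\Sigma$ exactly once, and transversally. The flow of $K$ starting from $\Sigma$ is therefore a diffeomorphism $\cU\to M$, where $\cU\subset\R\times\Sigma$ is open and meets each line $\R\times\{x\}$ in an interval containing zero. The pulled-back fields are invariant under $\partial_t$ and agree along $\Sigma$ with those of the Killing development. Hence they agree on $\cU$.

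An inextendible causal curve of $\R\times\Sigma$ through a point of $\cU$ contains an inextendible causal curve of $\cU$, so it meets $\Sigma$. Thus $\cU\subset D(\Sigma)$. Finally, $\Sigma$ is a closed acausal hypersurface because $\dd t$ is timelike. Hence $D(\Sigma)$ is open and globally hyperbolic, with Cauchy hypersurface $\Sigma$ \cite[Chapter 14]{ON}.

\medskip
\noindent\emph{Step 5: completeness.} A causal curve $t\mapsto(t,x(t))$ satisfies $|\dot x+Z|_h\leq N$, so $x$ has speed at most two for $N^{-2}h$. If this metric is complete, $t$ takes all real values on every inextendible causal curve.
\end{proof}

\subsection{Compatibility with the equations of motion}

\begin{thm}
\label{thm:compatibility}
Suppose that a supersymmetric initial datum satisfies the Gauss constraints. Then $\cM$, $\cB$, $\cY$ and $\cS$ vanish on its Killing development, and:
\begin{equation}
\label{eq:defect}
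\cE=\frac{\cH}{2N^2}\,K\otimes K\, ,\qquad\cH\,g(K,K)=0\, .
\end{equation}
Consequently, the Killing development of a supersymmetric datum is a solution if and only if the Gauss constraints hold and $\cH$ vanishes on the interior of $\{g(K,K)=0\}\subset\Sigma$.
\end{thm}

\begin{proof}
By invariance, \eqref{eq:Gaussconstraints} holds on every slice. In eleven dimensions \eqref{eq:transport2} gives $\iota_K\cM=0$, so $\cM=0$. In type II the induction based on \eqref{eq:induction} continues through all degrees and gives $\cM=0$. We may therefore apply (II).

Consider first ten dimensions, where (II) gives $\cS=0$. By Lemma \ref{lemma:annihilator} each Lie algebra component of $\cY$ is a multiple of $K$. Since $\cY(n)=0$ and $g(K,n)\neq0$, we obtain $\cY=0$. At a point where $\ve_1\neq0$, the same lemma gives $\cE+\frac12\cB=a\otimes K_1$ for a one-form $a$. Thus $\cB=a\wedge K_1$, and:
\begin{equation*}
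0=\iota_n\cB=a(n)K_1-g(K_1,n)\,a\, .
\end{equation*}
Hence $a$ is a multiple of $K_1$ and $\cB=0$. At a point where $\ve_1=0$ we argue with $\ve_2$.

In all four theories we now have $\cE(X,-)\cdot\ve=0$ for every $X$. Since $\cE$ is symmetric, Lemma \ref{lemma:annihilator} gives $\cE=fK\otimes K$ for a function $f$ with $f\,g(K,K)=0$. In particular $\Tr_g\cE=0$, so $\cH=2\cE(n,n)=2fN^2$. This is \eqref{eq:defect}. By continuity, $\cH$ vanishes on the closure of the set where $K$ is timelike, which proves that the stated conditions are sufficient. They are necessary because the constraints are components of the equations of motion.
\end{proof}

\begin{remark}
The momentum constraint never has to be imposed. If $K$ is timelike on a dense set, the Hamiltonian constraint does not have to be imposed either.
\end{remark}

\subsection{The initial-data characterization of supersymmetry}

So far we have only compared supersymmetric developments with one another. We now show that a solution with supersymmetric initial data is itself supersymmetric.

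\begin{thm}
\label{thm:characterization}
Let $\Sigma$ be a Cauchy hypersurface of a solution $M$. Restriction to $\Sigma$ is an isomorphism from the space of Killing spinors of $M$ onto the space of solutions of \eqref{eq:spatialKSE} for the induced datum.
\end{thm}

\begin{proof}
The restriction is injective because Killing spinors are parallel for $\cD$. For surjectivity, consider any linear operator on a twisted spinor bundle with principal part $e^a\cdot\nabla_a$. After Clifford multiplication by a unit timelike vector field, it becomes a symmetric hyperbolic system. Its Cauchy problem therefore has a unique smooth solution on all of $M$ for arbitrary smooth data on $\Sigma$ \cite[Section 5]{Ba}.

Given a solution $\ve_0$ of \eqref{eq:spatialKSE}, let $\ve$ be the solution of:
\begin{equation*}
e^a\cdot\cD_a\ve-\lambda(\ve)=0\, ,\qquad\ve|_{\Sigma}=\ve_0\, .
\end{equation*}
In the notation of (III), this equation is $\rho=0$. Hence \eqref{eq:fermions} is a homogeneous system of the type just described for the pair $(\psi,\chi)$. Along $\Sigma$ we have $\chi=0$, $\lambda(\ve)=0$ and $\psi(X)=0$ for $X\in T\Sigma$. The equation $\rho=0$ then reduces on $\Sigma$ to $n\cdot\psi(n)=0$, so $\psi(n)=0$. By uniqueness, $\psi$ and $\chi$ vanish on $M$. Finally $\lambda(\ve)=e^a\cdot\psi_a-\rho=0$.
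\end{proof}

\begin{cor}
For a supersymmetric datum satisfying the constraints of Theorem \ref{thm:compatibility}, the domain $D(\Sigma)\subset\R\times\Sigma$ is the maximal globally hyperbolic development for the equations of motion.
\end{cor}

\begin{proof}
It is a solution by Theorem \ref{thm:compatibility}. Any other solution with the same Cauchy data is supersymmetric by Theorem \ref{thm:characterization}, so it embeds in $D(\Sigma)$ by Theorem \ref{thm:development}.
\end{proof}

\section{Rigidity}
\label{sec:rigidity}

In this section we prove Theorems \ref{thm:B} and \ref{thm:C}. We first construct timelike lines in spacetimes with enough symmetry, and then apply the construction to Killing developments. Except in Example \ref{ex:indefinite}, the pairing $\frc$ is positive definite.

\subsection{Complete timelike lines}

Let $(M,g)$ be a time-oriented Lorentzian manifold with Lorentzian distance $d$. A \emph{complete timelike line} is a unit-speed timelike geodesic $\sigma\colon\R\to M$ with $d(\sigma(s),\sigma(s'))=s'-s$ for all $s<s'$. We use Galloway's form of the Lorentzian splitting theorem.

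\begin{thm}[\cite{Ga89}]
\label{thm:Galloway}
Let $(M,g)$ be globally hyperbolic, with $\Ric^g(v,v)\geq0$ for all timelike $v$. If it contains a complete timelike line, then it is isometric to $(\R\times Y,-\dd\tau\otimes\dd\tau+h_0)$ for a complete Riemannian manifold $(Y,h_0)$.
\end{thm}

A \emph{Cauchy temporal function} is a smooth function $t$ with timelike gradient that increases from $-\infty$ to $+\infty$ along every inextendible future-directed causal curve. Its \emph{lapse} is $N:=(-|\dd t|^2)^{-1/2}$.

\begin{definition}
\label{def:confining}
Let $t$ be a Cauchy temporal function and let $\bG$ be a group of isometries preserving $\dd t$. The pair $(t,\bG)$ is \emph{confining} if there are a relatively compact open set $O\subset M$ and constants $0\leq\nu<\mu$ such that:
\begin{enumerate}
\item[(a)] $N\leq\nu$ outside $\bG\cdot O$;
\item[(b)] there are timelike curves $\gamma_m$ along which $t$ increases by $T_m\to\infty$, and whose lengths are at least $\mu T_m$.
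\end{enumerate}
\end{definition}

\begin{lemma}
\label{lemma:cocompact}
Let $t$ be a smooth function with timelike gradient that increases to the future. If $\bG$ acts cocompactly by isometries preserving $\dd t$, then $(t,\bG)$ is confining.
\end{lemma}

\begin{proof}
The lapse is invariant, so it is bounded above and away from zero. The Riemannian metric $g+2N^2\dd t\otimes\dd t$ is invariant, hence complete. A causal curve parametrized by $t$ has speed at most $\sqrt2\sup N$ in this metric, so $t$ is a Cauchy temporal function. Choose $O$ with $\bG\cdot O=M$, and set $\nu=0$ and $\mu=\inf N$. The gradient lines of $t$ satisfy (b).
\end{proof}

\begin{prop}
\label{prop:line}
A spacetime with a confining pair contains a complete timelike line.
\end{prop}

\begin{proof}
The spacetime is globally hyperbolic. Hence $d$ is continuous, and we may replace $\gamma_m$ by a maximizing unit-speed geodesic $\gamma_m\colon[0,L_m]\to M$ with the same endpoints \cite[Chapter 14]{ON}. Then $L_m\geq\mu T_m$. Set:
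\begin{equation*}
\theta_m:=t\circ\gamma_m\, ,\qquad\delta:=1-\frac{\nu}{\mu}>0\, ,\qquad\Lambda:=\frac{8}{\mu\delta}\, .
\end{equation*}
The reverse Cauchy--Schwarz inequality gives $\theta_m'\geq1/N(\gamma_m)$, and $\int_0^{L_m}\theta_m'=T_m$. We remove three subsets from $[0,L_m]$.
\begin{itemize}
\item The parameters $s$ with $\gamma_m(s)\notin\bG\cdot O$. By (a), they have measure at most $\nu T_m\leq(1-\delta)L_m$.
\item The parameters $s$ for which $|\theta_m(s')-\theta_m(s)|>\Lambda|s'-s|$ for some $s'\in[0,L_m]$. At such $s$, the uncentered Hardy--Littlewood maximal function of $\theta_m'$, extended by zero to $\R$, exceeds $\Lambda$. By the maximal inequality on the line, they have measure at most $2T_m/\Lambda\leq\delta L_m/4$.
\item The parameters within distance $\delta L_m/4$ of an endpoint. They have measure $\delta L_m/2$.
\end{itemize}
The total measure removed is at most $(1-\delta/4)L_m$, so some parameter $s_m$ remains. Choose $f_m\in\bG$ with $f_m(\gamma_m(s_m))\in O$, and define $\sigma_m(s):=f_m(\gamma_m(s_m+s))$. Since $f_m$ changes $t$ by a constant, $\sigma_m$ is a future-directed maximizing geodesic with:
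\begin{equation}
\label{eq:linear}
|t(\sigma_m(s))-t(\sigma_m(0))|\leq\Lambda|s|\qquad\text{for }|s|\leq\delta L_m/4\, .
\end{equation}
In particular $\dd t(\sigma_m'(0))\leq\Lambda$. The future unit timelike vectors $v$ over $\overline O$ with $\dd t(v)\leq\Lambda$ form a compact set. After passing to a subsequence, $\sigma_m'(0)$ therefore converges to a unit timelike vector.

Let $\sigma\colon(a,b)\to M$ be the maximal geodesic with this initial velocity. Since $L_m\to\infty$, continuous dependence on initial conditions gives $\sigma_m(s)\to\sigma(s)$ for every $s\in(a,b)$. Thus $\sigma$ satisfies the estimate in \eqref{eq:linear} on $(a,b)$. But $\sigma$ is an inextendible timelike curve, so $t\circ\sigma$ is unbounded in both directions. This forces $(a,b)=\R$. Finally, for $s<s'$ we have $d(\sigma(s),\sigma(s'))=\lim d(\sigma_m(s),\sigma_m(s'))=s'-s$.
\end{proof}

\subsection{Solutions with a confining symmetry}

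We call a solution \emph{trivial} if its fluxes vanish, its dilaton is constant, and $(M,g)$ is the product of a timelike line with a complete Ricci-flat Riemannian manifold. We set $w:=e^{-2\phi/11}$, so that $w=1$ in eleven dimensions.

\begin{thm}
\label{thm:rigidity}
Consider a solution of any of the four theories. Suppose that $(M,w^2g)$ has a confining pair $(t,\bG)$ such that $\bG$ preserves $\phi$. Then all fluxes vanish. If moreover the solution is supersymmetric or $\bG$ acts cocompactly, then the solution is trivial.
\end{thm}

\begin{proof}
\emph{Step 1: eleven dimensions.} For every unit timelike vector $n$, the Einstein equation gives:
\begin{equation*}
\Ric^g(n,n)=\tfrac13\el(G)+\tfrac16\ma(G)\geq0\, .
\end{equation*}
By Proposition \ref{prop:line} and Theorem \ref{thm:Galloway}, the metric splits. Then $\Ric^g(\partial_\tau,\partial_\tau)=0$ everywhere, so $G=0$ and $g$ is Ricci-flat.

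\medskip
\noindent\emph{Step 2: an auxiliary metric.} In ten dimensions, let $(T^3,g_0)$ be a flat torus and define:
\begin{equation*}
\widetilde M:=M\times T^3\, ,\qquad\widetilde g:=w^2(g+g_0)\, .
\end{equation*}
Inextendible causal curves of $\widetilde M$ project to inextendible causal curves of $M$, and the lapse of $t$ is the same for $\widetilde g$ and $w^2g$. Hence $(t,\bG)$ is confining for $\widetilde g$, with open set $O\times T^3$. The formula for a conformal change in dimension thirteen gives:
\begin{equation}
\label{eq:conformal}
\Ric^{\widetilde g}=\Ric^g+2\nabla\dd\phi+\tfrac4{11}\dd\phi\otimes\dd\phi+\tfrac2{11}W\,(g+g_0)\, ,\qquad W:=\Box\phi-2|\dd\phi|^2=w^2\,\Box_{\widetilde g}\phi\, .
\end{equation}
The equation $\cS-\Tr_g\cE=0$ reads:
\begin{equation*}
W=-\tfrac12|H|^2-\tfrac12|\cF|^2-\tfrac18e^{2\phi}\textstyle\sum_pp\,|F_p|^2\, .
\end{equation*}
Up to scale, a timelike vector of $\widetilde M$ has the form $v=n+y$, where $n$ is a unit timelike vector of $(M,g)$ and $y$ is tangent to $T^3$ with $r:=1-|y|_{g_0}^2\in(0,1]$. Self-duality gives $\ma(F_p)=\el(F_{10-p})$, and therefore:
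\begin{equation*}
W=\tfrac12\big(\el(H)-\ma(H)\big)+\tfrac12\big(\el(\cF)-\ma(\cF)\big)+\tfrac14e^{2\phi}\textstyle\sum_p(p-5)\,\el(F_p)\, .
\end{equation*}
Substituting this expression and $\cE=0$ into \eqref{eq:conformal}, and using $(g+g_0)(v,v)=-r$, we obtain:
\begin{equation}
\label{eq:positive}
\begin{split}
\Ric^{\widetilde g}(v,v)={}&\tfrac4{11}\dd\phi(n)^2+\big(\tfrac12-\tfrac r{11}\big)\el(H)+\tfrac r{11}\ma(H)+\big(1-\tfrac r{11}\big)\el(\cF)+\tfrac r{11}\ma(\cF)\\
&+\tfrac14e^{2\phi}\sum_{p\leq10}\Big(1-\frac{2r(p-5)}{11}\Big)\el(F_p)\, .
\end{split}
\end{equation}
Every coefficient in \eqref{eq:positive} is strictly positive.

\medskip
\noindent\emph{Step 3: vanishing of the fluxes.} By Proposition \ref{prop:line} and Theorem \ref{thm:Galloway}, the metric $\widetilde g$ splits. Hence \eqref{eq:positive} vanishes at every point for the vector $v$ proportional to $\partial_\tau$. It follows that $H=0$, $\cF=0$, $\dd\phi(n)=0$ and $\el(F_p)=0$ for all $p$. By self-duality, $F=0$.

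\medskip
\noindent\emph{Step 4: the dilaton.} If the solution is supersymmetric, the dilatino equation now reads $\dd\phi\cdot\ve=0$, so $|\dd\phi|^2=0$. Since $\dd\phi(n)=0$ for a timelike vector $n$, we conclude that $\dd\phi=0$. Suppose instead that $\bG$ acts cocompactly. We have $W=0$ and $\partial_\tau\phi=0$, so $\phi$ is a harmonic function on the Riemannian factor of $\widetilde M$. It attains its maximum because it is invariant under $\bG$, so it is constant.

In either case $g$ is Ricci-flat and homothetic to $w^2g$. Proposition \ref{prop:line} and Theorem \ref{thm:Galloway} now apply to $(M,g)$ itself, and the solution is trivial.
\end{proof}

\begin{remark}
If we add $j$ flat dimensions and use the Einstein frame in dimension $10+j$, the coefficient of $\el(F_{10})=F_0^2$ in the last sum of \eqref{eq:positive} becomes $1-10r/(8+j)$. Thus $j=3$ is the least value for which it is positive for all $r\in(0,1]$.
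\end{remark}

Lemma \ref{lemma:cocompact} and Theorem \ref{thm:rigidity} give the following statement, which does not involve supersymmetry.

\begin{cor}
\label{cor:periodic}
Consider a solution of any of the four theories, and a function $t$ with timelike gradient. If a group acts cocompactly preserving $g$, $\phi$ and $\dd t$, then the solution is trivial. This applies to every solution on $\R\times\Sigma$ with compact spacelike slices whose metric and dilaton are periodic in $t$.
\end{cor}

\subsection{Compact Cauchy hypersurfaces}

We can now solve the supersymmetric constraint equations on a compact manifold.

\begin{thm}
\label{thm:compact}
Consider a supersymmetric initial datum on a compact manifold $\Sigma$ that satisfies the Gauss and Hamiltonian constraints. Then its Killing development is trivial. In particular the fluxes and $\phi'$ vanish. Moreover, there are a Riemannian metric $h_0$ on $\Sigma$ with a nonzero parallel spinor and a function $u$ with $|\dd u|_{h_0}<1$ such that:
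\begin{equation}
\label{eq:graph}
h=h_0-\dd u\otimes\dd u\, ,\qquad k=\frac{\nabla^{h_0}\dd u}{\sqrt{1-|\dd u|^2_{h_0}}}\, .
\end{equation}
Conversely, every such pair $(h_0,u)$ defines a supersymmetric datum that satisfies the constraints, with vanishing fluxes and $\phi'=0$.
\end{thm}

\begin{proof}
By Theorems \ref{thm:development} and \ref{thm:compatibility}, the Killing development is a supersymmetric solution with Cauchy hypersurface $\Sigma$. Translations in $t$ act cocompactly, so the solution is trivial by Corollary \ref{cor:periodic}. Write it as $\R\times(Y,h_0)$ with $\partial_\tau$ future-directed. The fluxes vanish, so $\ve$ is Levi-Civita parallel. It restricts to a parallel spinor on the totally geodesic factor $Y$.

Each line $\R\times\{y\}$ meets $\Sigma$ exactly once, and transversally. Hence $\Sigma$ is the graph of a function $u$ on $Y$, and $|\dd u|_{h_0}<1$ because $\Sigma$ is spacelike. The fundamental forms of this graph are \eqref{eq:graph}.

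Conversely, a metric $h_0$ with a parallel spinor is Ricci-flat. The complex spinor bundle of $(\Sigma,h_0)$ is the complexification of the restriction of $\bS$ in eleven dimensions, and of $\bS^+$ in ten. Taking real or imaginary parts gives a nonzero parallel section of $S$ on $\R\times(\Sigma,h_0)$. This product is then a supersymmetric solution, and we restrict it to the graph of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The datum induced on a compact Cauchy hypersurface of a supersymmetric solution satisfies the hypotheses of Theorem \ref{thm:compact}. By Theorem \ref{thm:development}, the solution is an open subset of the Killing development, which is the asserted product. The converse part of Theorem \ref{thm:compact} completes the proof.
\end{proof}

\subsection{Noncompact Cauchy hypersurfaces}

The following result contains Theorem \ref{thm:C}.

\begin{thm}
\label{thm:noncompact}
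Let $\Sigma$ be noncompact. Suppose that the Killing development of a supersymmetric datum on $\Sigma$ is a solution with Cauchy hypersurface $\Sigma$, and set $\nu_\infty:=\limsup_{x\to\infty}wN$. Then $-w^2g(K,K)\leq\nu_\infty^2$ everywhere. Unless the solution is trivial, the Lorentzian distance $d_w$ of $w^2g$ satisfies:
\begin{equation}
\label{eq:aging}
d_w\big((0,x),(s,x)\big)\leq\nu_\infty\,s\qquad\text{for all }x\in\Sigma\text{ and }s>0\, .
\end{equation}
\end{thm}

\begin{proof}
We may assume that $\nu_\infty$ is finite. Every slice is a translate of $\Sigma$, so $t$ is a Cauchy temporal function. Its lapse for $w^2g$ is $wN$. Suppose that \eqref{eq:aging} fails for some $x$ and $s$, and choose $\nu$ with:
\begin{equation*}
\nu_\infty<\nu<\mu:=s^{-1}d_w\big((0,x),(s,x)\big)\, .
\end{equation*}
Let $\bG=\R$ act by translations in $t$. Condition (a) of Definition \ref{def:confining} holds for $O=(-1,1)\times O'$, where $O'\subset\Sigma$ is a relatively compact open set outside of which $wN\leq\nu$. Condition (b) is obtained by concatenating translates of a maximizing geodesic from $(0,x)$ to $(s,x)$. By Theorem \ref{thm:rigidity}, the solution is trivial.

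Now suppose that $-w^2g(K,K)>\nu_\infty^2$ at some point. The orbit of $K$ through that point violates \eqref{eq:aging}, so the solution is trivial. Then $K$ is parallel and $w$ is constant, so $-w^2g(K,K)$ is a constant larger than $\nu_\infty^2$. This contradicts the definition of $\nu_\infty$, because $N^2\geq-g(K,K)$ everywhere.
\end{proof}

We close with two examples. They show that Theorem \ref{thm:B} needs both the positivity of $\frc$ and a real-valued dilaton.

\begin{example}
\label{ex:indefinite}
Take the flat spacetime $\R\times(\R/2\pi\mathbb Z)^9$ with $H=0$ and $\phi=0$, and let $x,z$ be two of the angular coordinates. On the trivial $\mathrm U(1)^2$-bundle with $\frc=\mathrm{diag}(1,-1)$, set $A=\sin(t+z)\,\dd x\otimes(1,1)$. The vector $(1,1)$ is null for $\frc$, so all expressions quadratic in $\cF$ vanish, and $\cY=0$. Every constant spinor in $\bS^+$ with $(\dd t+\dd z)\cdot\ve=0$ is Killing. This is a spatially compact supersymmetric heterotic solution with $\cF\neq0$.
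\end{example}

\begin{example}
The five-brane throat $\R^{1,5}\times\R\times S^3$ of \cite{CHS} is a supersymmetric solution. Its flux $H$ is a nonzero multiple of the volume form of $S^3$, and its dilaton is linear along the factor $\R$. The quotient by a lattice of spatial translations has Cauchy hypersurface $T^6\times S^3$, and $\dd\phi$ descends to a closed form that is not exact. Hence the vanishing of the flux for circle-valued dilatons, proved in four dimensions in \cite{Sh}, does not extend to ten.
\end{example}

\end{document}
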